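# Short proofs of Okada's theorems on the inner boundary of a random walk range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okada proved strong laws, an upper-tail large deviation theorem, and planar asymptotics for the inner boundary of the range of a random walk. We give short proofs of all these results at full strength. The main new step joins arbitrarily many paths at once, with a loss per path that does not depend on their number. This reduces the large deviation theorem to Cramér's theorem and identifies the rate function. The strong laws need no ergodic theorem, and the planar argument gives exact constants.

## 1. Results and previous work

Let $S_n=X_1+\dots+X_n$, where the $X_i$ are i.i.d. in $\mathbb Z^d$. No moment assumption is made. Let $\mathcal N$ be the set of the $2d$ neighbours of $0$, and put
$$\partial A=\{x\in A: x+\mathcal N\not\subset A\},\qquad L_n=|\partial\{S_0,\dots,S_n\}|.$$
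Let $J_n^p$ and $J_n^{(p)}$ count the points of this boundary visited at least $p$ times and exactly $p$ times, respectively, up to time $n$. Thus $L_n=J_n^1$. Write $T_A=\inf\{n\ge1:S_n\in A\}$.

Define a two-sided walk by $Z_n=S_n$ and $Z_{-n}=S'_n$ for $n\geq 0$, where $S'$ is an independent copy of $-S$. Set
$$G_p=\{Z\text{ misses a point of }\mathcal N,\text{ and }Z_i=0\text{ for exactly }p-1\text{ indices }i>0\},$$
$$G_{(p)}=G_p\cap\{Z_i\ne0\text{ for all }i<0\},\qquad q=P(G_1).$$

**Theorem A.** For every walk and all $d,p\ge1$, almost surely
$$L_n/n\to q,\qquad J_n^p/n\to P(G_p),\qquad J_n^{(p)}/n\to P(G_{(p)}).$$

These are Theorems 2.1 and 2.2 of [O]. Cutting the forward walk at its returns to $0$ gives, by the strong Markov property, the expressions with independent excursions used there.

**Theorem B.** Suppose that the support of $X_1$ contains two linearly independent vectors. For every real $x$, the limit $\psi(x)=\lim_n-\frac1n\log P(L_n\ge nx)$ exists and equals
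$$I(x):=\sup_{N\ge1,\ \theta\ge0}\Big\{\theta x-\frac1N\log Ee^{\theta L_{N-1}}\Big\}.\tag{1}$$
It is zero for $x\le q$, positive and finite on $(q,1]$, and infinite for $x>1$. It is continuous and convex on $[0,1]$, and strictly increasing on $[q,1]$.

This contains Theorem 2.3 of [O], which assumes that $d\ge2$ and that the support generates $\mathbb Z^d$.

**Theorem C.** For simple random walk on $\mathbb Z^2$, put $c_D=P(T_0<T_D)$ for nonempty $D\subset\mathcal N$. Then $\tilde c:=c_{\{e\}}=\frac12$ for $e\in\mathcal N$, and for every $p\ge1$,
$$\lim_n\frac{\log^2n}{n}EJ_n^{(p)}=\pi^2\sum_{D}(-1)^{|D|+1}c_D^{\,p+1}\ \in\ \Big[\frac{\tilde c^{\,p-1}\pi^2}4,\ \tilde c^{\,p-1}\pi^2\Big],$$
$$\lim_n\frac{\log^2n}{n}EJ_n^{p}=\pi^2\sum_{D}(-1)^{|D|+1}\frac{c_D^{\,p+1}}{1-c_D}\ \in\ \Big[\frac{\tilde c^{\,p-1}\pi^2}2,\ 2\tilde c^{\,p-1}\pi^2\Big].$$

This contains Theorem 2.4 of [O]. The statement for $L_n$ is the case $p=1$ of the second line.

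### Previous proofs

*Strong laws.* Okada adapts the Kesten–Spitzer–Whitman argument [S], bounding each count above and below by Birkhoff sums. Deligiannidis, Gouëzel and Kosloff [DGK] extend this method to cocycles. Since the boundary is subadditive [AS1], Kingman's theorem also applies. These proofs are short once an ergodic theorem is granted.

*Large deviations.* This is the hardest of the results. Okada follows Hamana and Kesten's proof for the size of the range [HK]. Two paths are joined by a connector, and the resulting inequality is iterated along a nearly dyadic sequence. A general $n$ is then expanded in that sequence, which gives the limit at points of right continuity. Interior continuity, continuity at $1$, and positivity need further arguments, for which [O] refers to [HK] and [H]. The method of [HK] was later also used for capacity [AS2]. I know of no simpler earlier proof.

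*The plane.* A lower bound of order $n/\log^2n$ appears in [BKYY]. Okada's proof uses a two-point escape estimate, a second-order return estimate of Dvoretzky and Erdős [DE], and the Kesten–Spitzer ratio theorem [KS]. An almost sure version for $L_n$ is in [DGK]. The constant for $EL_n$ can also be expressed, by inclusion–exclusion, through Port's comparison of expected sausage volumes, which is recalled and refined in [BI].

### What is new

1. Lemma 2 joins any number of paths in one step. It removes the iteration and the expansion of $n$, and the properties of $\psi$ are then read off from (1). Averaging over a box of connectors is the idea of [HK]. The new ingredient is a choice of box sizes that makes both the cost and the interactions summable.
2. All the strong laws follow from one telescoping second-moment inequality, which replaces the ergodic theorem. This device goes back to Kesten and Hammersley [Ha], and I claim only its application here. Subadditivity is used for multiple points of the whole range in [CCMP].
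3. One martingale and one convolution replace the three planar estimates. They give the exact constants for every $p$.

Beyond basic probability, we use two textbook facts, stated where needed: Cramér's theorem for a variable with finitely many values, and the basic properties of the planar potential kernel. Nothing from the papers discussed above is assumed.

## 2. The strong laws

A *word* is a finite sequence $w=(x_1,\dots,x_n)$ of steps in $\mathbb Z^d$, of length $|w|=n$. Its *sites* are the $n$ positions occupied before each step: $0,\ x_1,\ \dots,\ x_1+\dots+x_{n-1}$. Let $A(w)$ be the set of sites, and let $\ell_w(x)$ be the number of occurrences of $x$ among them. Define
$$f_p(w)=\sum_{x\in\partial A(w)}\min\{p,\ell_w(x)\}.$$
Then
$$f_p(X_1,\dots,X_{n+1})=J_n^1+\dots+J_n^p.\tag{2}$$

The sites of a concatenation $ww'$ are those of $w$, followed by a translate of those of $w'$. A boundary point of a union lies in the boundary of each constituent set that contains it. Since $\min\{p,\cdot\}$ is subadditive, $f=f_p$ satisfies
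$$0\le f(w)\le|w|,\qquad f(ww')\le f(w)+f(w').\tag{3}$$

**Lemma 1.** Let $f$ satisfy (3), and put $Y_n=f(X_1,\dots,X_n)/n$. If $EY_n\to\mu$, then $Y_n\to\mu$ almost surely.

*Proof.* By (3), $0\le Y_{2n}\le(Y_n+Y_n')/2$, where $Y_n'$ is an independent copy of $Y_n$. Squaring and taking expectations gives
$$\tfrac12\operatorname{Var}Y_n\le EY_n^2-EY_{2n}^2.$$
This telescopes, so $E\sum_j(Y_{a2^j}-EY_{a2^j})^2\le2$ for each integer $a\ge1$. Hence, almost surely, $Y_{a2^j}\to\mu$ as $j\to\infty$ for every $a$.

Fix an integer $M\geq 1$. For $n\ge M$, choose integers $j\geq 0$ and $a\in[M,2M)$ with $a2^j\le n<(a+1)2^j$. Appending a step increases $f$ by at most $1$, so
$$Y_{(a+1)2^j}-\frac1M\le Y_n\le Y_{a2^j}+\frac1M.$$
Let $n\to\infty$, and then $M\to\infty$. ∎

**Proof of Theorem A.** Define $G_p(a,b)$ and $G_{(p)}(a,b)$ like $G_p$ and $G_{(p)}$, but using only $(Z_i)_{-a\le i\le b}$. Count each site at its $p$-th last visit. Since $(S_{m+i}-S_m)_{-m\le i\le n-m}$ has the law of $(Z_i)_{-m\le i\le n-m}$,
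$$EJ_n^p=\sum_{m=0}^nP(G_p(m,n-m)),\qquad EJ_n^{(p)}=\sum_{m=0}^nP(G_{(p)}(m,n-m)).$$
As $a,b\to\infty$, the indicators of $G_p(a,b)$ and $G_{(p)}(a,b)$ converge pointwise to those of $G_p$ and $G_{(p)}$. Bounded convergence and averaging give $EJ_n^p/n\to P(G_p)$ and $EJ_n^{(p)}/n\to P(G_{(p)})$.

By (2) and Lemma 1, each $(J_n^1+\dots+J_n^p)/n$ converges almost surely to the limit of its mean. Taking differences gives the same for $J_n^p/n$, and then for $J_n^{(p)}/n=(J_n^p-J_n^{p+1})/n$. ∎

## 3. Large deviations

Write $b(w)=f_1(w)=|\partial A(w)|$ and $B_n=b(X_1,\dots,X_n)=L_{n-1}$. Fix linearly independent $u,v$ and $\rho>0$ with $P(X_1=u)\ge\rho$ and $P(X_1=v)\ge\rho$. In particular, $d\ge2$.

By (3), $B_{kN}$ is at most a sum of $k$ independent copies of $B_N$. The next lemma is an approximate converse. We separate the $k$ blocks by random connectors, making every third connector twice as large, every ninth four times as large, and so on. The length added per block is governed by $\sum(2/3)^h$, and the interaction per block by $\sum(3/4)^h$.

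**Lemma 2.** Let $m,n\ge1$ be integers, $N=m^3$, and $k=\lfloor n/(N+6m^2)\rfloor$. Suppose $k\ge m+6$, and let $\xi_1,\dots,\xi_k$ be independent copies of $B_N$. Then, for every real $t$,
$$P(B_n\ge t-100dn/m)\ \ge\ \tfrac12\,\rho^{7n/m}\,P(\xi_1+\dots+\xi_k\ge t).$$

*Proof.* Put $g=n-kN$. The hypotheses give
$$6m^2k\le g\le7m^2k\le7n/m.$$

*Connectors.* For $1\le l<k$, let $r_l=2^hm^2$, where $3^h$ is the largest power of $3$ dividing $l$. Choose independent pairs $(\alpha_l,\beta_l)$, uniform on $\{1,\dots,r_l\}^2$. Let $\gamma_l$ be the word consisting of $\alpha_l$ steps $u$ followed by $\beta_l$ steps $v$. Its displacement is uniform on $r_l^2$ distinct vectors. Moreover,
$$\sum_{l<k}|\gamma_l|\le2m^2\sum_{h\ge0}2^h\frac{k}{3^h}=6m^2k\le g.$$
Let $\gamma_k$ consist of just enough steps $u$ to bring the total length of the connectors to $g$.

*Contacts.* Fix any words $w_1,\dots,w_k$ of length $N$, and form the word of length $n$
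$$W=w_1\gamma_1w_2\gamma_2\cdots w_k\gamma_k.$$
Let $A_i$ be the translate of $A(w_i)$ that occurs in $W$, and count the contacts
$$K=\sum_{i<j}\#\{(x,y)\in A_i\times A_j:|x-y|\le1\}.$$
A point of $\partial A_i$ involved in no contact lies in no other $A_j$ and belongs to $\partial\bigcup_jA_j$. Adding each of the $g$ connector sites destroys at most $2d$ boundary points. Therefore
$$b(W)\ge\sum_ib(w_i)-2K-2dg.\tag{4}$$

Suppose $3^h\le j-i<3^{h+1}$. Some $l\in\{i,\dots,j-1\}$ is divisible by $3^h$. Condition on all the pairs other than $(\alpha_l,\beta_l)$. Then $A_i$ is fixed, while $A_j$ is a fixed set shifted by a vector uniform on at least $4^hm^4$ values. The expected number of contacts between $A_i$ and $A_j$ is thus at most $(2d+1)N^2/(4^hm^4)$. Given $i$ and $h$, there are at most $2\cdot3^h$ such $j$. Hence
$$EK\le k\sum_{h\ge0}2\cdot3^h\,\frac{(2d+1)m^2}{4^h}=8(2d+1)m^2k\le20dn/m.$$
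By Markov's inequality, $K\le40dn/m$ with probability at least $\frac12$. On that event, (4) gives $b(W)\ge\sum_ib(w_i)-100dn/m$.

*Comparison with the walk.* Now let the $w_i$ be independent copies of $(X_1,\dots,X_N)$, independent of the connectors. We have shown that
$$P(b(W)\ge t-100dn/m)\ge\tfrac12P(\xi_1+\dots+\xi_k\ge t).$$
Given the connectors, $W$ has the law of $(X_1,\dots,X_n)$ conditioned on $g$ specified steps taking specified values in $\{u,v\}$. The conditioning event has probability at least $\rho^g\ge\rho^{7n/m}$. Thus $P(B_n\ge s)\ge\rho^{7n/m}P(b(W)\ge s)$ for every $s$. ∎

We use **Cramér's theorem** in the following form [CP]. If $\xi_1,\xi_2,\dots$ are i.i.d. and take finitely many real values, then for every real $z$,
$$\lim_k-\frac1k\log P(\xi_1+\dots+\xi_k\ge kz)=\sup_{\theta\ge0}\{\theta z-\log Ee^{\theta\xi_1}\}.$$

**Proof of Theorem B.**

*Step 1: properties of $I$.* The function $I$ is a supremum of nondecreasing affine functions, one of which is zero. So it is nonnegative, nondecreasing, convex and lower semicontinuous. Since $B_1=1$, it is infinite for $x>1$.

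Every site of the word $u\cdots u$ is a boundary point, because $d\ge2$. Hence $Ee^{\theta B_N}\ge\rho^Ne^{\theta N}$, and $I(1)\le\log(1/\rho)$. Being finite and convex, $I$ is continuous on $(-\infty,1)$. Monotonicity and lower semicontinuity give left continuity at $1$.

By Section 2, $EB_N/N\to q$. Since $EB_{kN}\le kEB_N$, we also have $EB_N/N\ge q$ for all $N$. Jensen's inequality therefore gives $I(x)=0$ for $x\le q$. If $x>q$, choose $N$ with $EB_N/N<x$. The expression in (1) vanishes at $\theta=0$ and has positive derivative there, so $I(x)>0$. Finally, for $q\le x<y\le1$, convexity gives $I(x)\le\frac{x-q}{y-q}I(y)<I(y)$.

It remains to prove that $\psi_n(x):=-\frac1n\log P(B_n\ge(n-1)x)$ converges to $I(x)$.

*Step 2: $\liminf\psi_n(x)\ge I(x)$.* Fix $N\geq 1$ and $\theta\ge0$. Cut the walk into blocks of length $N$ and a remainder. By (3) and Markov's inequality,
$$P(B_n\ge(n-1)x)\le e^{-\theta(n-1)x+\theta N}\big(Ee^{\theta B_N}\big)^{\lfloor n/N\rfloor}.$$
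Take logarithms, let $n\to\infty$, and optimize over $N$ and $\theta$. This also settles the case $x>1$.

*Step 3: $\limsup\psi_n(x)\le I(x)$ for $x<1$.* Fix $y\in(x,1)$, and take $m$ so large that
$$\frac{m}{m+6}\,y-\frac{100d}{m}>x.$$
Apply Lemma 2 with $t=kNy$. Since $kN/n\to m/(m+6)$, we have $t-100dn/m\ge(n-1)x$ for large $n$. By Cramér's theorem and (1),
$$P(\xi_1+\dots+\xi_k\ge kNy)\ge e^{-kNI(y)-o(k)}\ge e^{-nI(y)-o(n)}.$$
Hence $\limsup\psi_n(x)\le I(y)+\frac7m\log\frac1\rho$. Let $m\to\infty$, and then $y\downarrow x$.

*Step 4: $x=1$.* By (1), $Ee^{\theta(B_n-n)}\ge e^{-nI(1)}$ for all $\theta\ge0$. Since $B_n\le n$, letting $\theta\to\infty$ gives $P(B_n=n)\ge e^{-nI(1)}$. Thus $\psi_n(1)\le I(1)$ for every $n$. ∎

**Remark.** The same proof works with $|A(w)|$ in place of $b(w)$ and $P(T_0=\infty)$ in place of $q$. It therefore also gives the Hamana–Kesten theorem for the size of the range in dimensions $d\ge2$.

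## 4. The plane

Let $S$ be simple random walk on $\mathbb Z^2$. It is recurrent, and its **potential kernel** $a$ satisfies [LL, §4.4]
$$a(0)=0,\qquad a=1\text{ on }\mathcal N,\qquad Ea(x+X_1)=a(x)+\mathbf 1_{\{x=0\}},$$
$$a(x)=\tfrac2\pi\log|x|+O(1)\quad(x\ne0).$$
Fix a nonempty $D\subset\mathcal N$. Put $A=D\cup\{0\}$ and $U(n)=P(T_A>n)$.

**Lemma 3.** We have $U(n)\log n\to\pi c_D$. If $|D|=1$, then $c_D=\frac12$.

*Proof.* Let $\sigma=\inf\{t:|S_t|\ge R\}$, where $R>2$. For $z\in A$, the process $a(S_{t\wedge T_A\wedge\sigma}-z)$, $t\ge1$, is a bounded martingale. Its mean is $a(-z)+\mathbf 1_{\{z=0\}}=1$. Therefore
$$1=E[a(S_{T_A}-z);\,T_A<\sigma]+P(\sigma<T_A)\big(\tfrac2\pi\log R+O(1)\big).$$
As $R\to\infty$, this gives
$$P(\sigma<T_A)\log(R^2)\to\pi\big(1-Ea(S_{T_A}-z)\big).\tag{5}$$
With $z=0$, the right side is $\pi c_D$. If $D=\{e\}$, taking $z=e$ shows that it is also $\pi(1-c_D)$, so $c_D=\frac12$.

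The martingale $|S_t|^2-t$ gives $P(\sigma\le n)\le n/R^2$ and $E\sigma\le(R+1)^2$. Consequently
$$P(\sigma<T_A)-\frac n{R^2}\ \le\ U(n)\ \le\ P(\sigma<T_A)+\frac{(R+1)^2}n.$$
Take $R=\sqrt n\log n$ on the left and $R=\sqrt n/\log n$ on the right, and use (5). ∎

**Proof of Theorem C.** Consider the convolution $V(n)=\sum_{m=0}^nU(m)U(n-m)$. The terms with $\min(m,n-m)<n/\log^3n$ contribute $O(n/\log^3n)$. For the other terms, Lemma 3 gives $U(m)U(n-m)\log^2n\to\pi^2c_D^2$ uniformly. Hence
$$\frac{\log^2n}nV(n)\to\pi^2c_D^2.$$
Since $n/\log^2n$ eventually increases to infinity, also $\max_{m\le n}V(m)=O(n/\log^2n)$. By dominated convergence, every summable sequence $\nu\ge0$ satisfies
$$\frac{\log^2n}n(V*\nu)(n)\to\pi^2c_D^2\sum_{j\ge0}\nu(j).\tag{6}$$

Let $J_{n,D}^{(p)}$ and $J_{n,D}^p$ count the sites $x$ visited exactly $p$ times and at least $p$ times, respectively, for which no point of $x+D$ is visited, all up to time $n$. Put $\varphi(j)=P(T_0=j<T_D)$. Its total mass is $c_D$, which is at most $\frac12$ by Lemma 3 and monotonicity in $D$.

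Cut the path at its visits to $x$. The initial piece, read backwards, and the final piece avoid $x+A$. The pieces in between are excursions from $x$ that avoid $x+D$. Summing over the visit times gives
$$EJ_{n,D}^{(p)}=\big(V*\varphi^{*(p-1)}\big)(n),\qquad EJ_{n,D}^{p}=\Big(V*\sum_{j\ge p-1}\varphi^{*j}\Big)(n),$$
where $\varphi^{*0}$ is the unit mass at $0$. By (6),
$$\frac{\log^2n}nEJ_{n,D}^{(p)}\to\pi^2c_D^{\,p+1},\qquad \frac{\log^2n}nEJ_{n,D}^{p}\to\frac{\pi^2c_D^{\,p+1}}{1-c_D}.$$

A visited site is a boundary point exactly when one of its four neighbours is unvisited. Inclusion–exclusion now gives both formulas. The bounds follow from $\tilde c=\frac12$, from
$$J_{n,\{e\}}^p\le J_n^p\le\sum_{e'\in\mathcal N}J_{n,\{e'\}}^p,$$
and from the same inequalities for $J_n^{(p)}$. ∎

**Remark (values of the constants).** Put $h_y=P(S_{T_A}=y)$ for $y\in D$. The limit in (5) does not depend on $z$, so
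$$\sum_{y\in D}h_y\,a(y-z)=1-2c_D\quad(z\in D),\qquad \sum_{y\in D}h_y=1-c_D.$$
With the classical values $a(1,1)=4/\pi$ and $a(2,0)=4-8/\pi$ [S, §15], these linear equations give:

| $D$ | number of such sets | $c_D$ |
|---|---|---|
| one point | 4 | $1/2$ |
| two perpendicular vectors | 4 | $(\pi-2)/(2\pi-2)$ |
| two opposite vectors | 2 | $1-\pi/4$ |
| three points | 4 | $(\pi-2)(4-\pi)/(12\pi-2\pi^2-8)$ |
| four points | 1 | $0$ |

In particular, $EL_n\sim Cn/\log^2n$ with $C\approx15.18$.

## References

- [AS1] A. Asselah, B. Schapira, Boundary of the range of transient random walk, *Probab. Theory Related Fields* 168 (2017), 691–719.
- [AS2] A. Asselah, B. Schapira, Deviations for the capacity of the range of a random walk, arXiv:1807.02325.
- [BI] M. Baccara, J. Ishak, Fluctuations of the planar random walk sausage, arXiv:2610.23432.
- [BKYY] I. Benjamini, G. Kozma, A. Yadin, A. Yehudayoff, Entropy of random walk range, *Ann. Inst. H. Poincaré Probab. Statist.* 46 (2010), 1080–1092.
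- [CCMP] Y. Chang, Q. Chen, Q. Meng, X. Peng, Strong law of large numbers for a function of the local times of a transient random walk on groups, arXiv:2502.04792.
- [CP] R. Cerf, P. Petit, A short proof of Cramér's theorem in $\mathbb R$, *Amer. Math. Monthly* 118 (2011), 925–931.
- [DE] A. Dvoretzky, P. Erdős, Some problems on random walk in space, *Proc. Second Berkeley Symp.* (1951), 353–367.
- [DGK] G. Deligiannidis, S. Gouëzel, Z. Kosloff, Boundary of the range of a random walk and the Følner property, arXiv:1810.10454.
- [H] Y. Hamana, Asymptotics of the moment generating function for the range of random walks, *J. Theoret. Probab.* 14 (2001), 189–197.
- [Ha] J. M. Hammersley, Postulates for subadditive processes, *Ann. Probab.* 2 (1974), 652–680.
- [HK] Y. Hamana, H. Kesten, A large-deviation result for the range of random walk and for the Wiener sausage, *Probab. Theory Related Fields* 120 (2001), 183–208.
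- [KS] H. Kesten, F. Spitzer, Ratio theorems for random walks I, *J. Analyse Math.* 11 (1963), 285–322.
- [LL] G. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
- [O] I. Okada, The inner boundary of random walk range, *J. Math. Soc. Japan* 68 (2016), 939–959. Numbering and descriptions of proofs follow arXiv:1407.2081.
- [S] F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.
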